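\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{de}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newenvironment{pf}{\noindent{\bf Proof.}}{$\;\;\;\;\Box$\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\ad}{{\rm ad}\,}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\begin{document}

\begin{center}
{\Large\bf Existence and nonexistence of $*$-deformations\\ of vertex Poisson algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Li constructed deformations of linear vertex Poisson algebras and raised the existence problem for arbitrary vertex Poisson structures on a free differential algebra. We prove that a freely generated vertex Poisson algebra of CFT type has a $*$-deformation whenever its central term is nondegenerate, whatever the degree of its brackets. Indeed, every such algebra is a Drinfeld--Sokolov reduction of a possibly nonreductive Lie algebra. We also prove that the general existence problem has a negative answer, already for two generators: for every odd $n\ge 7$, the vertex Poisson algebra attached to the dihedral group of order $2n$ has no deformation.
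\end{abstract}

\section{Introduction}

By Kontsevich's theorem [Ko], every Poisson bracket on a polynomial algebra in finitely many variables is the classical limit of an associative product. In the theory of vertex algebras, Poisson algebras are replaced by vertex Poisson algebras and polynomial algebras by free differential algebras.

The corresponding quantization problem was formulated by Li in [Li1]. Theorems 5.11 and 5.12 of that paper deform the algebras $S(R)$ and $S_\la(R)$ of a vertex Lie algebra $R$, whose brackets have degree at most one in the generators. The existence of a $*$-deformation for nonlinear brackets on a free differential algebra was left open there. Since then, Butson and Nair [BN] have developed an obstruction theory for the problem, following Tamarkin [T]. Khan and Zeng [KZ] have proposed an analogue of the Poisson sigma model, which Garner, Williams and Balduf [GWB] used to quantize affine algebras and principal $W$-algebras. The familiar obstructed examples, such as those coming from chiral differential operators [GMS], depend on the cohomology of an underlying variety and do not occur on affine space.

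In this paper we prove an existence theorem and a nonexistence theorem for nonlinear brackets. Let $A$ be a vertex Poisson algebra of CFT type (Definition \ref{dcft}), so that $A$ is a free differential algebra with a conformal vector. Our first result (Theorem \ref{texist}) is that {\em $A$ has a $*$-deformation if the matrix of constant terms of the brackets of its generators is nondegenerate}. We obtain it by showing that $A$ is a Drinfeld--Sokolov reduction of a Lie algebra $\g$ with a nondegenerate invariant form. The Lie algebra $\g$ is the vacuum preserving algebra of Bowcock and Watts [BW] (see also [FOT]). They computed it for the reductions of simple Lie algebras, and left open whether it determines the $W$-algebra. We prove that it does, once its invariant form and its $\mathfrak{sl}_2$-triple are included in the data. The deformation then comes from the standard BRST construction ([FF], [KRW]).

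Our second result (Theorem \ref{tmain}) shows that nondegeneracy cannot be dropped. Let $A(n)$ be the free differential algebra on $L$ and $W$ with
\begin{equation}\label{eAn}
\{L_\la L\}=(\pa+2\la)L,\qquad \{L_\la W\}=(\pa+n\la)W,\qquad
\{W_\la W\}=(\pa+2\la)L^{n-1}.
\end{equation}
We prove that {\em for every odd $n\ge 7$, $A(n)$ is not the classical limit of any $h$-adic vertex algebra}. No grading or symmetry is imposed on the deformation. Thus the direct analogue of Kontsevich's existence theorem is false. As far as we know, these are the first such examples on a free differential algebra.

The main step (Theorem \ref{tvir}) concerns a primary field of weight $n$ whose singular products with itself lie in the Virasoro algebra. Such algebras were studied for small values of $n$, one weight at a time and largely by computer, in [Bo], [KW], [BFK] and [EHH]. We treat all $n\ge 7$ at once by turning three instances of the Jacobi identity into difference equations in a highest weight.

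Section 2 contains the definitions. In Section 3 we classify and deform the nondegenerate algebras. In Section 4 we prove the theorem on primary fields, and in Section 5 we apply it to $A(n)$.

\section{Vertex Poisson algebras and their quantizations}

In this section we fix terminology and construct the algebras $A(n)$.

We write the bracket of a vertex Poisson algebra as $\{a_\la b\}=\sum_{j\ge0}\frac{\la^j}{j!}a_{(j)}b$. For a vertex algebra we write $Y(a,x)=\sum a_jx^{-j-1}$ and $\D a=a_{-2}{\bf 1}$.

\begin{de}\label{dcft}
{\em A vertex Poisson algebra $A=\coprod_{\Delta\ge0}A_\Delta$ is {\em of CFT type} if it is the free differential algebra on finitely many generators $u^i$ of positive integer weights $\Delta_i$, where $\pa$ has weight $1$, and if there is $L\in A_2$ with
$$L_{(0)}=\pa,\qquad L_{(1)}|_{A_\Delta}=\Delta,\qquad L_{(2)}A_1=0.$$
Let $\m=\coprod_{\Delta>0}A_\Delta$. We call $A$ {\em nondegenerate} if the matrix $(\{u^i{}_\la u^j\}\bmod \m)$ has nonzero determinant in $\C[\la]$.}
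\end{de}

This matrix represents a form on the free $\C[\pa]$-module $\m/\m^2$, so nondegeneracy is independent of the generators.

An $h$-adic vertex algebra ([Li1], Definition 5.1) is a topologically free $\C[[h]]$-module $V$ with compatible vertex algebra structures on all $V/h^kV$. If $V/hV$ is commutative, we set
$$a_{(j)}b=h^{-1}a_jb\quad(j\ge0),\qquad [a_\la b]=\sum_{j\ge 0}\frac{\la^j}{j!}a_{(j)}b.$$
This bracket and the product $a_{-1}b$ make $V/hV$ a vertex Poisson algebra. If it is isomorphic to $A$, we call $V$ a {\em quantization} of $A$. A {\em $*$-deformation} ([Li1], Definition 5.20) amounts to a quantization with $V=A[[h]]$, ${\bf 1}=1$ and $\D=\pa$.

\begin{rem}\label{rstar}
{\em For $A$ of CFT type, every quantization $V$ yields a $*$-deformation. Indeed, $\m$ is a positively graded torsion-free $\C[\pa]$-module, hence free. Lifting a basis to $V$ and sending $1$ to ${\bf 1}$ gives an isomorphism $A[[h]]\to V$ which carries $\pa$ to $\D$.}
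\end{rem}

\begin{exa}
{\em Consider the free differential algebra on $J^\pm$ with $\{J^\pm{}_\la J^\mp\}=\la$ and $\{J^\pm{}_\la J^\pm\}=0$. For $n\ge2$, the basic dihedral invariants
$$L=J^+J^-,\qquad W=\frac1n\left((J^+)^n+(J^-)^n\right)$$
have nonzero Jacobian, so they generate a free differential subalgebra. The Leibniz rule gives (\ref{eAn}). Hence $A(n)$ is a vertex Poisson algebra of CFT type with generators of weights $2$ and $n$. Its bracket is the hydrodynamic bracket of the flat metric on the orbit space of the dihedral group (see [Du]).}
\end{exa}

\section{Nondegenerate vertex Poisson algebras}

In this section $A$ is a nondegenerate vertex Poisson algebra of CFT type. We attach a Lie algebra to $A$, recover $A$ from it, and construct a deformation.

The operators $L_{(0)},L_{(1)},L_{(2)}$ make $\m$ an $\mathfrak{sl}_2$-module with positive weights. So $\m=\ker_\m L_{(2)}\oplus\pa\m$, and we may assume $L_{(2)}u^i=0$. Let $U=\coprod U_\Delta$ be the span of the $u^i$. Let $H$ be the matrix differential operator whose entry $H_{ij}$ has symbol $\{u^j{}_\la u^i\}$, and decompose it by polynomial degree in the variables $\pa^su^i$:
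$$H=K+H_1+H_2+\cdots.$$
For $u\in U_\Delta$ and $v\in U_{\Delta'}$ the commutator formula gives
$$(\Delta-\Delta')\,u_{(\Delta+\Delta'-1)}v=L_{(2)}\left(u_{(\Delta+\Delta'-2)}v\right)\in L_{(2)}A_1=0.$$
Hence $K=\bigoplus_\Delta k_\Delta\pa^{2\Delta-1}$, where $k_\Delta$ is a nondegenerate symmetric form on $U_\Delta$. We let $K$ act on $U[z]$, with $\pa=d/dz$, and set
$$\g=\ker K=\coprod_\Delta\{\phi\in U_\Delta[z]\mid \deg\phi\le 2\Delta-2\}.$$

For $\phi\in U[z]$ write $\phi\cdot u=\sum\phi_i(z)u^i$. Let $\int$ be the projection of $A[z]$ onto its quotient by total derivatives. This quotient is a Lie algebra acting on $A[z]$ by derivations, and $\int\phi\cdot u$ sends $u^i$ to $(H\phi)_i$. The stabilizer of $\m[z]$ is $\int\g\cdot u\oplus\int\m^2[z]$, and its second summand is an ideal. So $\g$ is a Lie algebra (cf. [BW], [FOT]), with bracket determined by
\begin{equation}\label{ewedge}
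\int[\phi,\psi]\cdot u=\int\psi\cdot H_1\phi .
\end{equation}
The elements $-\int z^2L$, $-\int zL$ and $\int L$ lie in the stabilizer. Their images $e,x,f\in\g$ satisfy $[x,e]=e$, $[x,f]=-f$ and $[e,f]=2x$. On the summand of $\g$ indexed by $\Delta$ we have
$$\ad f=-\pa,\qquad \ad x=z\pa-(\Delta-1),\qquad \ad e=z^2\pa-2(\Delta-1)z.$$
Thus the centralizer $\g^f$ is $U$, and $[e,\g]=\{\phi\in\g\mid\phi(0)=0\}$. Finally, define a symmetric bidifferential operator $B$ by
\begin{equation}\label{eB}
\pa B(\phi,\psi)=\psi\cdot K\phi+\phi\cdot K\psi .
\end{equation}
On $U_\Delta[z]$ it equals $\sum_{i=0}^{2\Delta-2}(-1)^ik_\Delta(\pa^i\phi,\pa^{2\Delta-2-i}\psi)$. Its restriction to $\g$ takes constant values, is nondegenerate, and determines the forms $k_\Delta$.

\begin{prop}\label{punique}
The form $B$ on $\g$ is invariant. Furthermore, let $H'$ be another weight-homogeneous vertex Poisson structure on the graded differential algebra $A$, with the same constant term $K$ and the same bracket (\ref{ewedge}) on $\ker K$. Then $(A,H')$ is isomorphic to $(A,H)$.
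\end{prop}

\begin{pf}
We use the variational Poisson complex, whose cohomology for constant coefficient operators was studied in [DK]. Let $\Omega$ be the algebra obtained from $A$ by adjoining odd differential variables $\theta_i$ of weights $1-\Delta_i$. Let $\Omega^{p,q}$ be its part of degree $p$ in $u$ and $q$ in $\theta$, and let $d$ be the odd derivation commuting with $\pa$ such that $du^i=(K\theta)_i$ and $d\theta_i=0$. The Jacobi identity for $H$ says that $\pi=\frac12\int\theta\cdot H\theta=\sum\pi_p$ has Schouten bracket $[\pi,\pi]=0$, and $[\pi_0,\cdot]=\pm d$ on $\Omega/\pa\Omega$.

The complex $(\Omega,d)$ is a Koszul complex. Its cohomology lies in degree $p=0$, and is the exterior algebra on the $\pa^s\theta_i$ with $s\le2\Delta_i-2$. Equivalently, an element of $\Omega^{0,q}$, viewed as an alternating multidifferential operator on $U[z]$, is exact if and only if it vanishes on $\g$.

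Let $P\in\Omega^{p,2}$, $p\ge1$, satisfy $d\int P=0$. Then $dP=\pa R$ with $R\in\Omega^{p-1,3}$, and $dR=0$ because $\pa$ is injective. If $R=dR'$, then $P-\pa R'$ is closed, hence exact. So $\int P$ is exact if $p\ge2$, and also if $p=1$ and $R$ vanishes on $\g$.

Take now $P(\phi,\psi;u)=\frac12(\psi\cdot H_1\phi-\phi\cdot H_1\psi)$. It represents $\pi_1$, which is closed, so
$$P(\phi,\psi;K\chi)+P(\psi,\chi;K\phi)+P(\chi,\phi;K\psi)=\pa R(\phi,\psi,\chi).$$
Fix $\phi,\psi\in\g$. By (\ref{ewedge}), $P(\phi,\psi;u)=[\phi,\psi]\cdot u+\pa(Tu)$ for a differential operator $T$ with coefficients in $\C[z]$. By (\ref{eB}),
$$\pa R(\phi,\psi,\chi)=\pa\left(B([\phi,\psi],\chi)+TK\chi\right)\qquad\mbox{for all }\chi\in U[z].$$
This is an identity of differential operators in $\chi$, so $\pa$ may be cancelled. Hence $R(\phi,\psi,\chi)=B([\phi,\psi],\chi)$ on $\g$. Since $R$ is alternating, $B$ is invariant.

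Suppose that $\pi$ and $\pi'$ agree in degrees less than $p$, where $p\ge1$. Then $\pi_p-\pi_p'$ is closed. By the last two paragraphs it equals $d\int\sum X^i\theta_i$, with $X^i$ of degree $p+1$ and weight $\Delta_i$. The substitution $u^i\mapsto u^i\pm X^i$ is unipotent on each weight space, so it is an automorphism of $A$. With the appropriate sign it makes $\pi$ and $\pi'$ agree in degrees at most $p$. The weights bound the degrees occurring in $\pi$ and $\pi'$, so finitely many such steps suffice.
\end{pf}

Next we recall Drinfeld--Sokolov reduction [DS]. We include the arguments because $\g$ need not be reductive. Write $(\cdot,\cdot)$ for $B|_\g$, let $\g=\coprod_{j\in\Z}\g_j$ be the grading by $\ad x$, and let $N$ be the unipotent group with Lie algebra $\n=\g_{>0}$. Let ${\cal S}$ be the free differential algebra on $\g$ with $\{a_\la b\}=[a,b]+\la(a,b)$. We view $a$ as the function $(a,J)$ of a $\g$-valued field $J$, and give $\g_j$ weight $1-j$. Let $I$ be the differential ideal generated by the elements $a-(f,a)$ for $a\in\n$; it defines the locus $J\in f+\g_{\ge0}$. As $(\n,\n)=0=(f,[\n,\n])$, the invariants
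$$\W(\g,f)=({\cal S}/I)^{\n[[z]]}$$
form a graded vertex Poisson algebra.

By $\mathfrak{sl}_2$-theory, $\ad f$ is injective on $\n$ and $\g_j=\g_j^e\oplus[f,\g_{j+1}]$ for $j\ge0$. Solving degree by degree, one therefore writes $\pa+J$ uniquely as an $N$-gauge transform of $\pa+f+q$ with $q\in\g^e$, and both $q$ and the gauge parameter are differential polynomials in $J$. Consequently
\begin{equation}\label{egauge}
{\cal S}/I\simeq\C[N[[z]]]\otimes\W(\g,f),
\end{equation}
and $\W(\g,f)$ is the free differential algebra on $(\g^e)^*=\g^f=U$.

\begin{prop}\label{pDS}
The vertex Poisson algebras $A$ and $\W(\g,f)$ are isomorphic.
\end{prop}

\begin{pf}
Let $H'=K'+H_1'+\cdots$ be the operator of $\W(\g,f)$. For $\phi\in U[z]$ there is a unique $\g$-valued $\xi_\phi$ with
$$\xi_\phi-\phi\in[e,\g],\qquad \pa\xi_\phi+[f+q,\xi_\phi]\in\g^e,$$
because $\ad f$ lowers the degree and maps $[e,\g]$ isomorphically onto a complement of $\g^e$. The gradient at $f+q$ of the gauge invariant extension of $\int(\phi,q)$ is defined modulo $\n$. It satisfies the first condition, and it satisfies the second with $\g_{\ge0}$ in place of $\g^e$. After adding a suitable $\n$-valued term it becomes $\xi_\phi$. Thus
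\begin{equation}\label{edirac}
\int\psi\cdot H'\phi=\int\left(\xi_\psi,\pa\xi_\phi+[f+q,\xi_\phi]\right).
\end{equation}

Let $\xi^0_\phi$ be the value of $\xi_\phi$ at $q=0$. Then $K'\phi=(\pa+\ad f)\xi_\phi^0$, and solving for $\xi_\phi^0$ in each irreducible $\mathfrak{sl}_2$-summand shows that $K'=\bigoplus k'_\Delta\pa^{2\Delta-1}$. For $a\in\g\subset U[z]$, the component of $\exp(-z\,\ad f)a$ in $\g^f$ along $[e,\g]$ is $a(z)$, by Taylor's formula. Hence $\xi_a^0=\exp(-z\,\ad f)a$.

We have $\pa(\xi^0_\phi,\xi^0_\psi)=\psi\cdot K'\phi+\phi\cdot K'\psi$, so the operator (\ref{eB}) of $K'$ is $(\xi^0_\phi,\xi^0_\psi)$. On $\g$ it agrees with $B$, and therefore $K'=K$. For $a,b\in\g$, both $\xi_a^0$ and $\xi_b^0$ are killed by the skew-adjoint operator $\pa+\ad f$. So the part of (\ref{edirac}) linear in $q$ is
$$\int(q,[\xi_a^0,\xi_b^0])=\int(q,\xi^0_{[a,b]})=\int[a,b]\cdot u.$$
Now Proposition \ref{punique} applies.
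\end{pf}

\begin{thm}\label{texist}
Every nondegenerate vertex Poisson algebra of CFT type is isomorphic to $\W(\g,f)$ for a finite-dimensional Lie algebra $\g$ with a nondegenerate invariant symmetric form and a homomorphism $\mathfrak{sl}_2\to\g$, and it has a $*$-deformation.
\end{thm}

\begin{pf}
It remains to quantize $\W(\g,f)$, for which we use the BRST complex of [FF] and [KRW]. Let $a_\alpha$ be a homogeneous basis of $\n$, with structure constants $c_{\alpha\beta}^\gamma$. Let $C$ be the $h$-adic completion of the vertex superalgebra over $\C[h]$ freely generated by $\g$ and odd elements $\varphi_\alpha,\varphi^\alpha$, whose nonzero brackets, divided by $h$ as in Section 2, are
$$[a_\la b]=[a,b]+\la(a,b),\qquad [\varphi_\alpha{}_\la\varphi^\beta]=[\varphi^\beta{}_\la\varphi_\alpha]=\delta_\alpha^\beta.$$
Give $\varphi^\alpha$ and $\varphi_\alpha$ cohomological degrees $1$ and $-1$. With normally ordered products, set
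$$Q=\sum(a_\alpha-(f,a_\alpha))\varphi^\alpha-\frac12\sum c_{\alpha\beta}^\gamma\varphi^\alpha\varphi^\beta\varphi_\gamma .$$
In $[Q_\la Q]$ the terms without central or double contractions cancel, by the Jacobi identity and $(f,[\n,\n])=0$. The remaining terms involve the restriction of $(\cdot,\cdot)$ to $\n$ and the Killing form of $\n$, both of which vanish. So $Q_{(0)}$ is a derivation of square zero.

On $C/hC$ this derivation is the sum of the Koszul differential of $I$ and the Chevalley--Eilenberg differential of $\n[[z]]$. Filter $C/hC$ by giving $\pa^sa$ and $\pa^s\varphi_\alpha$ degree $s+1$ and $\pa^s\varphi^\alpha$ degree $s$. Each filtered piece is a bounded double complex without higher Koszul homology. Hence $H^\bullet(C/hC)=H^\bullet(\n[[z]],{\cal S}/I)$. By (\ref{egauge}) and the polynomial Poincar\'e lemma, this is $\W(\g,f)$, placed in degree $0$. The identification sets the odd variables equal to zero, so it respects the brackets of cocycles of degree $0$.

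By the homological perturbation lemma, $C$ is homotopy equivalent over $\C[[h]]$ to $\W(\g,f)[[h]]$, placed in degree $0$. Thus $H^0(C)$ is topologically free, and $H^0(C)/h^kH^0(C)$ is the vertex algebra $H^0(C/h^kC)$. So $H^0(C)$ is a quantization of $\W(\g,f)$, and Remark \ref{rstar} completes the proof.
\end{pf}

\section{Primary vectors closing on the Virasoro algebra}

In this section we prove the theorem on ordinary vertex algebras which underlies the counterexamples. Let $V^c$ be the universal Virasoro vertex algebra of central charge $c$. Let $M(c,t)$ be the Verma module with highest weight vector $|t\rangle$, and let $\langle t|$ be the coefficient of that vector. For $v$ of weight $k$ we write $v(i)=v_{i+k-1}$.

\begin{thm}\label{tvir}
Let $V$ be a vertex algebra over $\C$ containing $V^c$, with $L(-1)=\D$. Let $W\in V$ be a primary vector of integer weight $n\ge7$ which generates the Verma module $M(c,n)$. If $W_jW\in V^c$ for all $j\ge0$, then $W_jW=0$ for all $j\ge0$.
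\end{thm}

We assume the hypotheses of the theorem for the rest of this section. On any $V^c$-module define
$$C(i,j)=\sum_{l\ge0}\binom{i+n-1}{l}(W_lW)(i+j)\qquad(i,j\in\Z).$$
On $V$ this operator is $[W(i),W(j)]$.

Call $t\in\C$ {\em generic} if $M(c,t+r)$ is irreducible for all $r\in\Z$; this excludes countably many values. We use the following known fact ([FZ], [Li2]). For generic $t$ and $r\in\Z$, there is an intertwining operator from $M(c,n)\otimes M(c,t)$ to $M(c,t+r)$ whose components satisfy $\langle t+r|W(-r)|t\rangle=1$.

\begin{lem}
On the Verma modules, and for these intertwining operators, we have $C(i,j)=-C(j,i)$ and
\begin{gather}
[L(p),C(i,j)]=((n-1)p-i)\,C(i+p,j)+((n-1)p-j)\,C(i,j+p),\label{ecov}\\
[W(i),C(j,k)]+[W(j),C(k,i)]+[W(k),C(i,j)]=0.\label{ejac}
\end{gather}
\end{lem}

\begin{pf}
The $\C[\D]$-module $M(c,n)$ is free; let $\{v^\alpha\}$ be a homogeneous basis. The commutator formula and the $\D$-derivative property express the left side of (\ref{ejac}) as a finite sum $\sum p_\alpha(i,j,k)v^\alpha(i+j+k)$. The polynomials $p_\alpha$ are the same for an intertwining operator as for $V$, and on $V$ the sum is zero. When $i+j+k$ is sufficiently negative, the vectors $v^\alpha(i+j+k){\bf 1}$ which occur are linearly independent. So all $p_\alpha$ vanish. The other two identities follow in the same way, since $V^c$ is the direct sum of $\C{\bf 1}$ and a free $\C[\D]$-module.
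\end{pf}

Let $P_i(t)=\langle t|C(i,-i)|t\rangle$, a polynomial in $t$. Define rational functions $u,v,q,a,b,x,y,z$ of $t$ by $P_1=2tu$, $P_2=2tv$, $q=(n+1)u+(n-2)v$ and
\begin{align*}
C(0,-2)|t\rangle&=(n-1)\left(2tb\,L(-2)+(n-2)a\,L(-1)^2\right)|t\rangle,\\
C(-1,-2)|t\rangle&=(n-1)\left(xL(-3)+(n-2)yL(-2)L(-1)+(n-2)zL(-1)^3\right)|t\rangle .
\end{align*}
From (\ref{ecov}) with $p=\pm1$ we get
\begin{gather*}
C(0,-1)|t\rangle=(n-1)uL(-1)|t\rangle,\qquad C(1,-2)|t\rangle=qL(-1)|t\rangle,\\
\langle t|C(1,0)=(n-1)u\langle t|L(1).
\end{gather*}
Set $d=c/2$. Applying $L(1)$ and $L(2)$ to $C(0,-2)|t\rangle$ and $C(-1,-2)|t\rangle$, and using (\ref{ecov}), we obtain
\begin{gather}
6tb+(4t+2)(n-2)a=q+(n+1)u,\label{e1}\\
(4t+d)b+3(n-2)a=2v,\label{e2}\\
2x+(n-2)ty=ntb,\qquad 3y+6(t+1)z=na,\label{e3}\\
(n-1)\left(5x+(n-2)\left((4t+4+d)y+(18t+6)z\right)\right)=(2n-1)q-2n(n-1)u.\label{e4}
\end{gather}

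For $X\in M(c,t)$ of weight $t+l$, put $\psi_r(X)=\langle t+r|W(l-r)X$. Then
$$\psi_r(|t\rangle)=1,\qquad \psi_r(L(-p)X)=(np+l-r)\psi_r(X)\quad(p>0).$$
Take the matrix coefficient of (\ref{ejac}) between $\langle t+r|$ and $|t\rangle$ for the triples $(1,0,-2)$, $(1,-1,-2)$ and $(0,-1,-2)$, with $r=1,2,3$ respectively. This gives
\begin{gather}
(n+1)u(t+1)=2(2n-1)tb+n(n-1)(n-2)a-q,\label{j1}\\
\begin{split}
&2(t+2)u(t+2)-2tu+(n-2)q\\
&\qquad=(n-1)\left((3n-2)x+(n-2)^2((2n-1)y+n(n-1)z)\right),
\end{split}\label{j2}\\
\begin{split}
&(n-1)\left(3x+(n-2)(n-3)(2y+(n-2)z)\right)\\
&\qquad=2(2n-3)tb+(n-3)(n-2)^2a-(n-3)u.
\end{split}\label{j3}
\end{gather}
Here $u(t+1)$ and $u(t+2)$ are values of $u$, and all other functions are evaluated at $t$. These equations hold for generic $t$, hence identically.

\begin{prop}\label{pdiff}
For $n\ge7$, equations (\ref{e1})--(\ref{j3}) imply $u=v=0$.
\end{prop}

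\begin{pf}
Put $m=n+1$ and $\Delta f=f(t+1)-f(t)$. Define $g\in\C$ by
$$d=6mg+6n^2-3n+4,$$
and introduce the functions
$$p=\frac{b-a}{m},\quad s=(n-1)(b-y),\quad U=\frac{\Delta u}{n-2},\quad w=U-a,\quad G=\frac{tb-u}{n-2}.$$
The definition of $G$, the first equation in (\ref{e3}), and (\ref{j1}) say that
\begin{gather*}
u=tb-(n-2)G,\qquad x=tb+\frac{(n-2)ts}{2(n-1)},\\
q=3(n-1)tb+(n-2)\left(m(G-U)+n(n-1)a\right).
\end{gather*}
We substitute these expressions in the other equations. From (\ref{e2}) and $q=mu+(n-2)v$ we get $4mG=2mU+db-(2n^2-5n+6)a$, that is,
\begin{equation}\label{rG}
G=(\tfrac32g+n)a+G_1,\qquad\mbox{where }G_1=\tfrac12w+\tfrac14dp.
\end{equation}
Next, eliminate $ty$ and $tz$ from (\ref{e4}) by means of (\ref{e3}), add (\ref{j3}), and divide by $n-2$. The result is
\begin{multline*}
(n-1)\left((d+2n-11)y+3na+(n-6)mz\right)\\
=4(n-1)mG-(2n-1)mU+\left(n(n-1)(2n-1)+(n-2)(n-3)\right)a.
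\end{multline*}
By (\ref{rG}) and $d+2n-11=m(6g+6n-7)$, this reduces to
\begin{equation}\label{rw}
w=(6g+6n-7)s-(n-1)\left((2n-11)p+(n-6)z\right).
\end{equation}
The second equation in (\ref{e3}) and equations (\ref{e1}) and (\ref{j3}) become
\begin{equation}\label{rt}
\begin{split}
6tz&=(n-3)a+\frac{3s}{n-1}-3mp-6z,\\
4tp&=-(n-3)a+w,\\
ts&=(n-3)\left(ga+\tfrac23K\right),
\end{split}
\end{equation}
where $K=G_1+2s-2(n^2-1)p-(n-1)(n-2)z$. Apply $\Delta$ to $u=tb-(n-2)G$ and use $U=b+w-mp$. This gives
\begin{equation}\label{rU}
(t+2)\Delta U=(n-3)a+(n-2)w+E,
\end{equation}
where $E=(n-2)\Delta G+\Delta b-mp+(t+2)\Delta(w-mp)$. Finally, (\ref{j2}) divided by $n-2$ becomes
\begin{multline}\label{rlast}
4t(w-mp)+2(t+2)\Delta U=\tfrac12(3n-2)ts-(n-3)(n+2)G+(n^2-n-10)U\\
+(n-2)\left((n-1)^2a+(2n-1)((n^2-1)p-s)+n(n-1)^2z\right).
\end{multline}

In (\ref{rlast}) we expand $tw$ by (\ref{rw}), and then use (\ref{rt}), (\ref{rU}) and (\ref{rG}). We arrive at the exact identity
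\begin{equation}\label{ekey}
\tfrac23(n-3)F\,a+(n-3)\Xi_1+\Xi_2=0,
\end{equation}
where
\begin{align*}
F&=36g(g+n-1)+2n^2-8n+9,\\
\Xi_1&=(16g+15n-18)K+(n+2)G_1,\\
\Xi_2&=2E-3(n^2-5n+2)w+(2n^2-7n+14)\left(s-(n^2-1)p\right)\\
&\qquad-(n-1)(n^3-3n^2-2n+24)z.
\end{align*}

By (\ref{rw}), the functions $w,G_1,K$ are linear combinations of $z,p,s$ with constant coefficients. Thus (\ref{rt}) has the form $(t-M)(z,p,s)^T=a\kappa$ for a constant matrix $M$ and a constant vector $\kappa$. If $a=0$, then $z=p=s=0$, so $b=G=0$ and $u=v=0$, as required.

Assume $a\ne0$ and expand at $t=\infty$. Then $z,p,s$ are $O(a/t)$, and so are $w$, $E$, $\Xi_1$ and $\Xi_2$. The leading terms of (\ref{rU}) show that $a$ has degree $n-3$, and the leading term of (\ref{ekey}) shows that
\begin{equation}\label{eF}
F=0.
\end{equation}
Rescale the solution so that $a$ has leading term $t^{n-3}/(n-3)$, and write $\bar f$ for the coefficient of $t^{n-4}$ in $f$. By (\ref{rt}),
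$$\bar z=\tfrac16,\qquad \bar p=-\tfrac14,\qquad \bar s=g.$$
Using (\ref{eF}) to eliminate $g^2$, we find successively
\begin{align*}
\bar w&=-g-\tfrac14(3n-1),\\
\bar G_1&=-\tfrac18(3n+7)g-\tfrac1{16}(6n^2+3n+2),\\
\bar K&=-\tfrac38(n-3)g-\tfrac1{48}(2n^2-15n+46),\\
\bar E&=\tfrac12(n+2)g+\tfrac14(2n^2+3n-3),\\
\bar\Xi_1&=-\tfrac13(2n^2-9n+58)g-\tfrac16(4n^3-13n^2+90n-75),\\
\bar\Xi_2&=(5n^2-21n+22)g+\tfrac16(2n^4+7n^3-49n^2+43n-15).
\end{align*}
Therefore (\ref{ekey}) gives
$$0=(n-3)\bar\Xi_1+\bar\Xi_2=-\tfrac13(n-4)(n-5)(n-6)(2g+n-1).$$
Since $n\ge7$, we have $g=-(n-1)/2$. But then $F=-n(7n-10)\ne0$, contrary to (\ref{eF}).
\end{pf}

\noindent{\bf Proof of Theorem \ref{tvir}.}
We have $P_0=0$, and $P_1=P_2=0$ by Proposition \ref{pdiff}. Let $N\ge3$, assume $P_i=0$ for $|i|<N$, and let $t$ be generic. By (\ref{ecov}), irreducibility and induction on $|i+j|$,
\begin{equation}\label{evan}
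C(i,j)|t\rangle=0\quad\mbox{and}\quad\langle t|C(i,j)=0\qquad\mbox{for }|i|,|j|<N.
\end{equation}
Applying $L(1)$ and $L(2)$ as before, we get
\begin{align*}
C(N-1,-N)|t\rangle&=\frac{P_N}{2t}(n-N)L(-1)|t\rangle,\\
C(N-2,-N)|t\rangle&=\frac{P_N}{4t}\left((2n-N)L(-2)+O(t^{-1})\right)|t\rangle .
\end{align*}
By (\ref{evan}) and (\ref{ejac}) for the triple $(-N,N-1,N-2)$, the functional $\psi_{3-N}$ takes the same value on these two vectors. Since
$$(2n-N)(2n+N-3)-2(n-N)(n+N-3)=2n^2+N(N-3)\ne0,$$
we conclude that $P_N=0$. Hence (\ref{evan}) holds for all $i,j$, and by (\ref{ecov}) every $C(i,j)$ vanishes on $M(c,t)$. The binomial coefficients in its definition are linearly independent functions of $i$, so $Y(W_lW,x)=0$ on $M(c,t)$ for all $l\ge0$. Matrix coefficients are polynomial in $t$, so the same is true on $M(c,0)$ and on its quotient $V^c$. Thus $W_lW=0$.
$\;\;\;\;\Box$

\begin{rem}
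{\em The derivation of (\ref{eF}) is valid for $n\ge4$, and it gives
$$c=6n^2-6n+14\pm2(n+1)\sqrt{n(7n-10)}.$$
For $n=4,5,6$ these values are $86\pm60\sqrt2$, $134\pm60\sqrt5$ and $194\pm112\sqrt3$. They are the irrational central charges at which algebras with vanishing self-coupling were found (see [Bo], [KW], [BFK]). This is an independent check on the computation, and those algebras show that the bound $n\ge7$ in Theorem \ref{tvir} is sharp.}
\end{rem}

\section{Vertex Poisson algebras without deformations}

In this section $n\ge7$ is odd and $A=A(n)$. We show that any quantization of $A$ would contain vectors contradicting Theorem \ref{tvir}. We begin with three lemmas about $A$ itself.

Let $S=\C[L,\pa L,\dots]$, $\tilde S=S[L^{-1}]$ and $\tilde A=A[L^{-1}]$. Let $\tilde A^1$ be the part of $\tilde A$ of degree one in $W,\pa W,\dots$. The derivations $\ell_i=L_{(i+1)}$ satisfy $[\ell_i,\ell_j]=(i-j)\ell_{i+j}$.

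\begin{lem}\label{lframe}
(a) An element of $\tilde S$ of odd weight which is killed by all $\ell_i$, $i\ge1$, is zero.

(b) An ideal of $\tilde S$ which is stable under all $\ell_i$, $i\ge1$, and is contained in $(\pa L,\pa^2L,\dots)$ is zero.

(c) Let $P_i\in\tilde S$, $i\ge1$, be almost all zero and satisfy $\ell_iP_j-\ell_jP_i=(i-j)P_{i+j}$. Then $P_i=\ell_iF$ for some $F\in\tilde S$.
\end{lem}

\begin{pf}
For $i\ge1$, $\ell_i(\pa^jL)$ is zero if $j<i$ and is a nonzero multiple of $L$ if $j=i$. So the $\ell_i$ are related to the partial derivatives in the variables $\pa^jL$, $j\ge1$, by a triangular matrix whose diagonal entries are invertible in $\tilde S$. An element as in (a) therefore lies in $\C[L^{\pm1}]$, where all weights are even. An ideal as in (b) is stable under these partial derivatives, so if it were nonzero it would contain a nonzero element of $\C[L^{\pm1}]$. In (c) there is a one-form $\alpha$ in the variables $\pa^jL$, $j\ge1$, with $\alpha(\ell_i)=P_i$. The hypothesis says that $\alpha$ is closed, so it is exact by the Poincar\'e lemma over $\C[L^{\pm1}]$.
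\end{pf}

\begin{lem}\label{linner}
Every derivation $X$ of the vertex Poisson algebra $A$, commuting with $\pa$, equals $Y_{(0)}$ for some $Y\in A$.
\end{lem}

\begin{pf}
We may assume that $X$ raises weights by a fixed integer $r$. Set $F=XL\in A_{r+2}$. Then $F_{(0)}=[X,\pa]=0$, and skew symmetry gives
$$0=F_{(0)}L\equiv(r+1)\pa F\pmod{\pa^2A}.$$
Since $A_1=0$, it follows that $F$ is a constant plus a derivative $\pa Y$. Hence $-rX=[X,L_{(1)}]=F_{(1)}=-Y_{(0)}$, which settles the case $r\ne0$.

If $r=0$, then $F\in\pa A_1=0$, so $X$ commutes with all $\ell_i$. Write $XW=\beta W+P$ with $\beta\in\C$ and $P\in S$. Lemma \ref{lframe}(a) gives $P=0$, and applying $X$ to $\{W_\la W\}$ gives $\beta=0$.
\end{pf}

Give $\la$ weight $1$. Consider pairs
$$P(\la)=\sum_{i\ge0}\frac{\la^{i+1}}{(i+1)!}P_i\in\tilde S[\la],\qquad Q(\la)\in\tilde A^1[\la],$$
of weights $n+1$ and $2n-1$, with $Q(\la)=-Q(-\la-\pa)$. We call $(P,Q)$ a {\em cocycle} if the following conditions hold:
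\begin{itemize}
\item[(i)] $\ell_iP_0=0$ and $\ell_iP_j-\ell_jP_i=(i-j)P_{i+j}$ for $i,j\ge1$;
\item[(ii)] $\{L_\la Q(\mu)\}-((n-1)\la-\mu)Q(\la+\mu)-(\pa+\mu+n\la)Q(\mu)$ is equal to $\{P(\la)_{\la+\mu}W\}+\{W_\mu P(\la)\}$;
\item[(iii)] $\{W_\la Q(\mu)\}-\{W_\mu Q(\la)\}-\{Q(\la)_{\la+\mu}W\}$ has no terms of degree two in $W$.
\end{itemize}
If $\{L_\la W\}$ is perturbed by $P$ and $\{W_\la W\}$ by $Q$, these conditions are the first order parts, of degrees $0,1,2$ in $W$, of the Jacobi identities for $(L,L,W)$, $(L,W,W)$ and $(W,W,W)$ respectively. In particular, the substitution $W\mapsto W+\epsilon F$, for $F\in\tilde S$ of weight $n$, produces the cocycle
$$P_F=\{L_\la F\}-(\pa+n\la)F,\qquad Q_F=\{F_\la W\}+\{W_\la F\}.$$

\begin{lem}\label{lcocycle}
A cocycle with coefficients in $A$ equals $(P_F,Q_F)$ for some $F\in S$ of weight $n$.
\end{lem}

\begin{pf}
We first show that a cocycle of the form $(0,Q)$ is zero. Write $L=1+\eta$ and expand
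$$Q(\mu)=r(\mu,\pa)W+\sum_{i,j}e_{ij}(\mu)\,\pa^i\eta\,\pa^jW+\cdots,$$
omitting terms of degree at least two in $\eta$ and its derivatives. Set $e(\mu,\la,y)=\sum e_{ij}(\mu)\la^iy^j$ and $k=n-1$. A monomial $L^l\mu^i\pa^jW$ of weight $2n-1$ has $i+j=n-1-2l$, which is even because $n$ is odd. Together with skew symmetry this gives
\begin{equation}\label{esym}
r(-x,-y)=r(x,y)=-r(-x-y,y),\qquad r(x,0)=0.
\end{equation}
Condition (ii) at $\eta=0$ reads
\begin{equation}\label{ee}
2\la\,e(\mu,\la,y)=(k\la-\mu)r(\la+\mu,y)+(y+\mu+n\la)r(\mu,y)-(y+n\la)r(\mu,y+\la).
\end{equation}

In the part of $\{W_\la Q(\mu)\}$ of degree two in $W$, set $\eta=0$ and replace $\pa^iW\pa^jW$ by $y^i(-y)^j+(-y)^iy^j$. This operation kills total derivatives. Since $\{W_\la L\}=(n\la+k\pa)W$, the result is
$$T(\la,\mu)=(n\la+ky)\,e(\mu,\la+y,-y)+(n\la-ky)\,e(\mu,\la-y,y).$$
Condition (iii) with $(\la,\mu)=(0,x)$ gives $T(0,x)=T(x,0)-T(-x,0)$. From (\ref{esym}) and (\ref{ee}) we compute
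\begin{align*}
T(0,x)&=k\left((x-ky)r(x,y)+(x+ky)r(-x,y)\right),\\
2T(x,0)&=-k\left((nx+ky)r(x,y)+(nx-ky)r(-x,y)\right)+\left(r(0,y)-r(0,x)\right)Z,
\end{align*}
where $Z=\frac{(nx+ky)^2}{x+y}+\frac{(nx-ky)^2}{x-y}$. As $T(x,0)$ is odd in $x$, we obtain
$$(n^2-1)x\left(r(x,y)+r(-x,y)\right)=\left(r(0,y)-r(0,x)\right)Z.$$
At $y=0$ this says $2n^2x\,r(0,x)=0$. So the right side vanishes identically, and $r$ is odd in $x$. Then (\ref{esym}) gives $r(x+y,y)=r(x,y)$. Thus $r$ does not depend on $x$, and $r=0$.

By homogeneity, the coefficients of the monomials $\mu^i\pa^jW$ in $Q$ now lie in $(\pa L,\pa^2L,\dots)$. By (ii), the differential ideal they generate is stable under all $\ell_i$. Hence $Q=0$ by Lemma \ref{lframe}(b).

Now let $(P,Q)$ be a cocycle with coefficients in $A$. By (i) and Lemma \ref{lframe}(a),(c), we have $P=P_F$ for some $F\in\tilde S$ of weight $n$. By the case just treated, $Q=Q_F$. Let $F_j$ be the partial derivative of $F$ with respect to $\pa^jL$. Then
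$$Q_F=\sum_jF_j(\la+\pa)^j(n\la+k\pa)W+\sum_j\left((\pa W)+nW(\la+\pa)\right)(-\la-\pa)^jF_j.$$
Suppose that some $F_j$ is not in $S$, and take the largest such $j$. Modulo $S[\la]$, the coefficient of $\pa^{j+1}W$ in $Q_F$ is $kF_j$ if $j\ge1$, and is $nF_0$ if $j=0$. This contradicts $Q\in A[\la]$. In particular $F_0\in S$, so $F$ contains no negative power of $L$.
\end{pf}

\begin{thm}\label{tmain}
For every odd $n\ge7$, the vertex Poisson algebra $A(n)$ has no quantization. In particular it has no $*$-deformation, and it is not the classical limit of any vertex algebra over $\C[h]$ on which $h$ acts injectively.
\end{thm}

\begin{pf}
The last assertion follows from the first by $h$-adic completion. Suppose that $V$ is a quantization of $A$.

{\em Step 1: a grading.} Choose a lift $\hat L\in V$ of $L$. If $\hat L_{(0)}\equiv\D\pmod{h^k}$ with $k\ge1$, then $h^{-k}(\hat L_{(0)}-\D)$ induces a derivation of $A$. By Lemma \ref{linner} it equals some $Y_{(0)}$, and subtracting $h^k$ times a lift of $Y$ from $\hat L$ raises $k$ by one. Passing to the limit, we may assume $\hat L_{(0)}=\D$.

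The operator $\Theta=\hat L_{(1)}$ then satisfies
$$[\Theta,a_j]=(\Theta a)_j-(j+1)a_j\qquad(a\in V,\ j\in\Z),$$
and it induces the weight operator on each $h^iV/h^{i+1}V\simeq A$. So $V/h^kV$ is the direct sum of the generalized eigenspaces of $\Theta$. The one with eigenvalue $\Delta$ is free over $\C[h]/(h^k)$ of rank $\dim A_\Delta$. Let $V_\Delta\subset V$ be the inverse limit of these spaces. Then $V'=\coprod V_\Delta$ is a graded vertex algebra over $\C[[h]]$ with $V'/hV'=A$. As $\D$ has degree $1$, we may replace $\hat L$ by its component in $V_2$.

Choose a lift $\hat W\in V_n$ of $W$. By Nakayama's lemma, $V'$ has a basis consisting of the ordered monomials in the $\hat L_j$ and $\hat W_j$, $j<0$, applied to ${\bf 1}$, with the $\hat W_j$ on the right. Since $V_1=0$ and $V_2=\C[[h]]\hat L$, skew symmetry shows that $h^{-1}\hat L$ is a Virasoro vector of $V'[h^{-1}]$. Its components are $L(i)=\hat L_{(i+1)}$ for $i\ge-1$.

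{\em Step 2: normalization of $\hat W$.} Let $S_0\subset S_1$ be the $\C[[h]]$-spans of the basis monomials with no factor $\hat W_j$ and with at most one such factor. They are the intersections of $V'$ with the Virasoro submodules of $V'[h^{-1}]$ generated by ${\bf 1}$ and by $\{{\bf 1},\hat W\}$. So both are stable under $\D$ and under brackets with $S_0$. For reasons of weight,
$$[\hat L_\la\hat W]=(\D+\nu\la)\hat W+h^k\hat P(\la),\qquad [\hat W_\la\hat W]=\Phi(\la)+h^k\hat Q(\la)$$
with $k=1$, where $\nu\in n+h\C[[h]]$, $\hat P\in\la S_0[\la]$, $\Phi\in S_0[\la]$ and $\hat Q\in S_1[\la]$.

Suppose that these formulas hold for some $k\ge1$. Let $P$ be the reduction of $\hat P$ modulo $h$, and let $Q$ be the part of degree one in $W$ of the reduction of $\hat Q$. Consider the Jacobi identity for $(\hat L,\hat L,\hat W)$, the one for $(\hat L,\hat W,\hat W)$ modulo $S_0$, and the one for $(\hat W,\hat W,\hat W)$ modulo $S_1$. The term $\Phi$ contributes to none of them. Divided by $h^k$ and reduced modulo $h$, they are (i), (ii) and (iii).

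By Lemma \ref{lcocycle}, $(P,Q)=(P_F,Q_F)$ with $F\in S$. Let $\hat F\in S_0\cap V_n$ lift $F$. Replacing $\hat W$ by $\hat W-h^k\hat F$ raises $k$ by one. In the limit, $\hat W$ is primary of weight $\nu$ and $[\hat W_\la\hat W]\in S_0[\la]$. The vector $\hat W_{(1)}\hat W$ reduces to $2L^{n-1}$, so it is nonzero. Its $L(0)$-eigenvalue is $2\nu-2$, and it lies in $S_0\cap V_{2n-2}$. Hence $\nu=n$.

{\em Step 3: the contradiction.} By the basis in Step 1, the vector $h^{-1}\hat L$ generates a universal Virasoro vertex algebra over $\C((h))$, and $\hat W$ generates a Verma module. The field $\C((h))$ has the cardinality of the continuum, so as an abstract field it embeds in $\C$. Extending scalars in $V'[h^{-1}]$ along such an embedding, we get a vertex algebra which satisfies the hypotheses of Theorem \ref{tvir} and has $\hat W_1\hat W\ne0$. This is impossible.
\end{pf}

\begin{rem}
{\em For even $n$ the field $W$ can occur in its own singular products, as it does in the $W$-algebras of types $B_2$ and $G_2$, and Step 2 does not apply. We do not decide whether $A(n)$ has a $*$-deformation for even $n\ge8$.}
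\end{rem}

\end{document}
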